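\documentclass[11pt]{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\title[Polarization and exact widths on the unit circle]{Polarization without convexity and exact widths of fractional Sobolev classes on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{41A46, 41A44, 31C20, 30J10, 52A40.}
\keywords{Polarization, Riesz potentials, Kolmogorov widths, Weyl--Nagy classes, Blaschke products, Clark measures}

\begin{document}
\begin{abstract}
We use finite Blaschke products to show that equally spaced points solve two min-max problems on the unit circle whose kernels need be neither convex nor variation diminishing. First, for every mixture of Poisson kernels, the potential of $n$ equally spaced equal masses is majorized by that of any other $n$ masses with the same sum. This completes the solution of the Riesz $s$-polarization problem on the circle for $s>-2$. Second, among $\pm1$-valued functions with mean zero and at most $2n$ sign changes, the square wave has the fractional integral of least oscillation, for every real order $r\ge1$ and every phase. As a consequence we find the exact Kolmogorov widths of the Weyl--Nagy classes $W^r_{\beta,\infty}$ in $C$ and $W^r_{\beta,1}$ in $L_1$ for all real $r\ge 1$, all $\beta$ and all dimensions, as well as those of all classes of Poisson integrals.
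\end{abstract}

\maketitle

\section{A majorization inequality for discrete potentials}

The polarization problem asks how to place $n$ points on the unit circle $\T$ so that the minimum of their potential is as large as possible. Hardin, Kendall and Saff \cite{HKS-13}, proving a conjecture from \cite{ABE-13}, showed that equal spacing is optimal when the kernel is a decreasing convex function of arc length. Erd\'elyi, Hardin and Saff \cite{EHS-15} solved the companion min-max-min problem for these kernels; see \cite{FNR-18} for extensions. Convexity is essential to these arguments, and it already fails for $-|z-w|^p$ when $p>1$. The other classical tool for such problems, the counting of zeros (see \cite{P-85}, \cite{Z-81}), calls for variation diminishing kernels, and in general neither fractional integrals nor Poisson integrals are of this kind.

The method of this paper requires neither property. In this section we apply it to point masses. In Section~2 we apply it to step functions and so determine the Kolmogorov widths of classes of fractional smoothness (Theorem~\ref{widths}).

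Let $\D$ be the open unit disk, $m$ the normalized arc length on $\T$, and
$$P_\rho(z):=\frac{1-\rho^2}{|1-\rho z|^2},\qquad z\in\T,\quad 0<\rho<1.$$
We call $K$ a \emph{Poisson mixture} if
\begin{equation}\label{mix}
K(z)=a+\int_{(0,1)}\bigl(P_\rho(z)-P_\rho(-1)\bigr)\,d\nu(\rho),\qquad z\in \T,
\end{equation}
where $a\in\R$ and $\nu\ne0$ is a positive measure such that $K(z)<\infty$ for $z\neq1$. The integrand is nonnegative. The potential of a measure $\mu$ on $\T$ is $U_\mu(z):=\int K(z\bar w)\,d\mu(w)$, and $U_*$ denotes the potential of masses $1/n$ at the $n$th roots of unity.

\begin{theorem}\label{major}
Let $K$ be a Poisson mixture, and let $\mu$ be a probability measure supported on at most $n$ points of $\T$. Then
\begin{equation}\label{polar}
\min_{\T}U_\mu\le \min_{\T}U_*=U_*(e^{i\pi/n}),
\end{equation}
with equality only when $\mu$ consists of $n$ equally spaced equal masses. If $K$ is integrable, then for every convex $\Phi:\R\to\R$,
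\begin{equation}\label{convex}
\int\Phi(U_\mu)\,dm\ge\int\Phi(U_*)\,dm .
\end{equation}
\end{theorem}

We shall average $U_\mu$ against Clark measures (see \cite{CMR-06}), and we begin with the few facts about them that are needed. Let $b$ be a Blaschke product of degree $n$ with $b(0)=0$. For $\zeta\in\T$, let $\mu_\zeta$ have mass $1/|b'(w)|$ at each of the $n$ solutions of $b(w)=\zeta$. Expansion in partial fractions gives
\begin{equation}\label{clark}
\frac1{1-\bar\zeta b(z)}=\int\frac{d\mu_\zeta(w)}{1-\bar wz}=\sum_{k\ge0}\widehat\mu_\zeta(k)z^k,\qquad z\in\D.
\end{equation}
Thus each $\mu_\zeta$ is a probability measure, and integration in $\zeta$ shows that
\begin{equation}\label{disint}
\int\mu_\zeta\,dm(\zeta)=m.
\end{equation}
Every probability measure $\mu$ supported on exactly $n$ points equals $\mu_1$ for some such $b$. Indeed, $\int(1-\bar wz)^{-1}d\mu(w)$ is a rational function of degree $n$ whose real part is greater than $1/2$ in $\D$ and equal to $1/2$ on $\T$ away from the poles, so it has the form $1/(1-b)$.

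\begin{lemma}\label{key}
Let $b$ be as above, $0<\rho<1$, $\tau:=\rho^n$ and $c(z):=b(\sqrt\rho\,z)$. Put
$$G(\zeta):=\int\frac{|c|^2\,dm}{(1-c)(1-\zeta\bar c)},\qquad
H(\zeta):=(1-\tau\zeta)^2\Bigl(G(\zeta)-\frac{\tau}{1-\tau\zeta}\Bigr).$$
Then $\re H\ge0$ on $\overline\D$. If $\re H(-1)=0$, then $b$ is a constant multiple of $z^n$.
\end{lemma}

\begin{proof}
Since $|c|\le\sqrt\rho$ on $\T$, the function $H$ is analytic on $\overline\D$, and it suffices to consider $\zeta\in\T\setminus\{1\}$. Define the Blaschke products
$$A(z):=\prod_{b(w)=1}\frac{\sqrt\rho-\bar wz}{1-\sqrt\rho\,\bar wz},\qquad
B(z):=\prod_{b(w)=\zeta}\frac{\sqrt\rho-\bar wz}{1-\sqrt\rho\,\bar wz}.$$
Both take the value $\sigma:=\sqrt\tau$ at the origin. Comparing zeros, poles and values at $0$, we find
$$\frac{1-\bar\zeta b(z)}{1-b(z)}=\frac{\prod_{b(w)=\zeta}(1-\bar wz)}{\prod_{b(w)=1}(1-\bar wz)},$$
and letting $z\to\infty$ gives $\prod_{b(w)=\zeta}\bar w=\bar\zeta\prod_{b(w)=1}\bar w$. For $z\in\T$ we have $\sqrt\rho-\bar wz=-\bar wz\,\overline{(1-\sqrt\rho\,\bar wz)}$. Hence, on $\T$,
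$$A\bar B=\zeta\,\frac{1-\bar\zeta c}{1-c}\cdot\frac{1-\bar c}{1-\zeta\bar c}
=\zeta\Bigl(1+\frac{(1-\bar\zeta)c}{1-c}\Bigr)\Bigl(1+\frac{(\zeta-1)\bar c}{1-\zeta\bar c}\Bigr).$$
Write $(\cdot,\cdot)$ for the inner product of $L_2(m)$. As $c(0)=0$, it follows that
\begin{equation}\label{Z}
Z:=(A,B)=\zeta+(\zeta-1)^2G(\zeta).
\end{equation}

Next we show that $Z$ lies in a fixed disk. Since $(A,1)=(B,1)=\sigma$ and $(A,AB)=(B,AB)=\sigma$, the function $A-B$ is orthogonal to $1+AB$. Set
$$A_0:=A-\frac{\sigma}{1+\tau}(1+AB),\qquad R:=\frac{1-\tau}{1+\tau}.$$
Using $\|1+AB\|^2=2+2\tau$, we obtain
\begin{equation}\label{gram}
\|A_0\|^2=R,\qquad (A_0,A-B)=1-Z,\qquad\|A-B\|^2=2\re(1-Z).
\end{equation}
The Cauchy--Schwarz inequality now reads $|1-Z|^2\le2R\re(1-Z)$, that is,
\begin{equation}\label{disk}
|Z-(1-R)|\le R.
\end{equation}
The point
$$Z_0:=\zeta+(\zeta-1)^2\frac{\tau}{1-\tau\zeta}=1-R+R\,\frac{\zeta-\tau}{1-\tau\zeta}$$
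is on the boundary of this disk, and the outer unit normal there is
$$N:=\frac{\zeta-\tau}{1-\tau\zeta}=\frac{\zeta\,|1-\tau\zeta|^2}{(1-\tau\zeta)^2}.$$
By \eqref{Z} and \eqref{disk},
$$0\ge\re\frac{Z-Z_0}{N}=-\frac{|1-\zeta|^2}{|1-\tau\zeta|^2}\,\re H(\zeta),$$
which is the first assertion.

Suppose that $\zeta=-1$ and $\re H(-1)=0$. Then $Z=Z_0=1-2R$, and \eqref{gram} gives $A-B=2A_0$. This identity can be rewritten as
$$J:=\frac{A-\sigma}{1-\sigma A}=-\frac{B-\sigma}{1-\sigma B}.$$
Here $J$ is a Blaschke product of degree $n$. The functions $-\sigma J$ and $c$ both equal $1$ at the poles of $A$, $-1$ at the poles of $B$, and $0$ at the origin. They are rational of degree $n$ and agree at $2n+1$ points, so $c=-\sigma J$. If $z_0\ne0$ were a zero of $b$, then $1/(\sqrt\rho\,\bar z_0)$ would be a pole of $J$, so $\sqrt\rho\,z_0$ would be a zero of $J$ and $\rho z_0$ a zero of $b$. Repeating this would give infinitely many zeros. Hence all zeros of $b$ are at the origin.
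\end{proof}

The lemma will be used through the following observation. Let $|\gamma|<1$, and let $H$ be analytic with $\re H\ge0$ on $\overline\D$. Then for $u_1,u_2\in\overline\D$ there is a number $H_0$ such that
\begin{equation}\label{chord}
\int_{u_1}^{u_2}\frac{H(u)\,du}{(1-\gamma u)^2}=\Bigl(\frac{u_2}{1-\gamma u_2}-\frac{u_1}{1-\gamma u_1}\Bigr)H_0,\qquad \re H_0\ge0.
\end{equation}
To see this, substitute $w=u/(1-\gamma u)$, which maps $\overline\D$ onto a disk, and integrate along a straight segment in the $w$-plane.

\begin{proof}[Proof of Theorem~\ref{major}]
Suppose first that $\mu$ has exactly $n$ atoms, and write $\mu=\mu_1$. Let
$$T_\rho(\zeta):=\iint P_\rho(z\bar w)\,d\mu(w)\,d\mu_\zeta(z)=1+2\re\sum_{k\ge1}\rho^k\,\widehat\mu_1(k)\overline{\widehat\mu_\zeta(k)}.$$
By \eqref{clark} and Parseval's identity, $T_\rho(\zeta)=1+2\re(\zeta G(\zeta))$. Consequently
\begin{equation}\label{TP}
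T_\rho(\zeta)-P_{\rho^n}(\zeta)=2\re\frac{\zeta H(\zeta)}{(1-\tau\zeta)^2}.
\end{equation}
For $0\le\alpha\le\pi$, formula \eqref{chord} gives
$$\int_{-\alpha}^{\alpha}\frac{e^{i\theta}H(e^{i\theta})}{(1-\tau e^{i\theta})^2}\,d\theta=\frac{2\sin\alpha}{|1-\tau e^{i\alpha}|^2}\,H_0,\qquad\re H_0\ge0.$$
Therefore, for every arc $I$ centered at $1$,
\begin{equation}\label{arcs}
T_\rho(-1)\le P_{\rho^n}(-1),\qquad \int_IT_\rho\,dm\ge\int_IP_{\rho^n}\,dm.
\end{equation}
If $\mu$ has fewer atoms, we define $\mu_\zeta$ and $T_\rho$ by its own Blaschke product. Then \eqref{arcs} still holds, and its first inequality is strict, because $P_\tau(-1)$ is strictly decreasing and $\int_IP_\tau\,dm$ is nondecreasing in $\tau$.

The measures $\mu_\zeta$ do not depend on $\rho$, so \eqref{arcs} can be integrated with respect to $\nu$. We have $U_*(z)=u_*(z^n)$ and $\int U_\mu\,d\mu_\zeta=u(\zeta)$, where
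$$u_*:=a+\int\bigl(P_{\rho^n}-P_\rho(-1)\bigr)d\nu(\rho),\qquad u:=a+\int\bigl(T_\rho-P_\rho(-1)\bigr)d\nu(\rho).$$
The function $u_*(e^{i\theta})$ is even and decreases on $[0,\pi]$. Thus
$$\min U_\mu\le u(-1)\le u_*(-1)=\min U_*.$$
Equality forces $T_\rho(-1)=P_{\rho^n}(-1)$ for some $\rho$. In that case $\mu$ has $n$ atoms, and $b$ is a multiple of $z^n$ by \eqref{TP} and Lemma~\ref{key}. This proves the first assertion.

Now let $K$ be integrable and $y\in\R$. The set $I=\{u_*>y\}$ is an arc centered at $1$, possibly empty or all of $\T$. By \eqref{disint}, Jensen's inequality and \eqref{arcs},
\begin{align*}
\int(U_\mu-y)_+\,dm&\ge\int(u-y)_+\,dm\ge\int_I(u-y)\,dm\\
&\ge\int_I(u_*-y)\,dm=\int(U_*-y)_+\,dm.
\end{align*}
On $[a,\infty)$, a convex $\Phi$ is an affine function plus a positive mixture of the functions $(\,\cdot-y)_+$. Since $U_\mu$ and $U_*$ have the same mean, \eqref{convex} follows.
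\end{proof}

For equal masses at $z_1,\dots,z_n$, the measure $\mu_{-1}$ is carried by the local maxima of $\prod|z-z_j|$ on $\T$. An average over such critical points is also the key to the proof of the strong polarization inequality by Mart\'inez and Ortega-Moreno \cite{MO-26}, and Blaschke products were used for the kernel $|z-w|^{-2}$ in \cite{ABE-13}.

Our first application goes back to Stolarsky \cite{S-75}, who minimized $\max_{z\in\T}\sum|z-z_j|^p$ for three points and $0<p\le2$. Optimality of equal spacing for all $n$ was conjectured by Bosuwan and Ruengrot \cite{BR-17}; see also \cite[Conjecture~2]{AN-19}. It was known for $0<p\le1$, by \cite{HKS-13}, and for even integers $p<2n$. The new case of \eqref{stol} below is $1<p<2$.

\begin{corollary}\label{riesz}
The conclusions of Theorem~\ref{major} hold for the kernels $-\log|z-R|$ and $\sgn(s)|z-R|^{-s}$, where $R>0$ and $0<|s|<2$. In particular, if $0<p<2$ and $z_1,\dots,z_n\in\T$, then
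\begin{equation}\label{stol}
\max_{z\in\T}\sum_{j=1}^n|z-z_j|^p\ge\sum_{j=1}^n\Bigl(2\sin\frac{(2j-1)\pi}{2n}\Bigr)^p,
\end{equation}
with equality only for $n$ equally spaced points.
\end{corollary}

\begin{proof}
If $x=|z-1|^2$ and $y=(1-\rho)^2/\rho$, then $(x+y)^{-1}=\rho(1-\rho^2)^{-1}P_\rho(z)$. Also $|z-R|^2=R(x+y_0)$ with $y_0=(1-R)^2/R$. Up to a positive factor and an additive constant, each of the kernels equals
$$\int_{y_0}^\infty\Bigl(\frac1{x+y}-\frac1{4+y}\Bigr)(y-y_0)^{-s/2}\,dy,$$
with $s=0$ in the logarithmic case. Hence it is a Poisson mixture.
\end{proof}

Together with \cite{HKS-13}, this solves the Riesz $s$-polarization problem on $\T$ for every $s>-2$.

\section{A min-max problem for fractional integrals}

For $\beta\in\R$ we consider the integrable kernels
$$\Psi_\beta(t):=\sum_{k=1}^\infty\psi(k)\cos\Bigl(kt-\frac{\beta\pi}2\Bigr)$$
in the following three cases:
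\begin{enumerate}
\item[(a)] $\psi(k)=k^{-r}$ with $r\ge1$, and $\beta$ arbitrary;
\item[(b)] $\psi(k)=\rho^k$ with $0<\rho<1$, and $\beta$ arbitrary;
\item[(c)] $\psi(k)=k^{-r}$ with $0<r<1$, and $\beta$ an integer.
\end{enumerate}
Write $(\Psi_\beta*h)(t):=\frac1\pi\int_0^{2\pi}\Psi_\beta(t-u)h(u)\,du$. When $\psi(k)=k^{-r}$, this is the Weyl integral of order $r$ if $\beta=r$, and the periodic Riesz potential if $\beta=0$. Put
$$M_n:=\|\Psi_\beta*\sgn\sin n(\cdot)\|_\infty=\frac4\pi\max_t\sum_{j\ge1\text{ odd}}\frac{\psi(jn)}{j}\sin\Bigl(jt-\frac{\beta\pi}2\Bigr).$$
This number is unchanged when $\beta$ is replaced by $-\beta$.

\begin{theorem}\label{osc}
Assume {\rm(a)}, {\rm(b)} or {\rm(c)}. Let $h$ be a $2\pi$-periodic step function with values $\pm1$, mean zero, and at most $2n$ sign changes per period. Then
$$\max(\Psi_\beta*h)-\min(\Psi_\beta*h)\ge2M_n.$$
\end{theorem}

\subsection{Kolmogorov widths}
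Let $C$ and $L_p$ be the usual spaces of real $2\pi$-periodic functions, and let
$$W_p:=\Bigl\{a+\Psi_\beta*\varphi:\ a\in\R,\ \|\varphi\|_{L_p}\le1,\ \int_0^{2\pi}\varphi=0\Bigr\}.$$
For $\psi(k)=k^{-r}$ this is the Weyl--Nagy class $W^r_{\beta,p}$, and $\beta=r$ gives the fractional Sobolev class $W^r_p$. For $\psi(k)=\rho^k$ it is a class of Poisson integrals. The Kolmogorov width $d_N(W,X)$ is the infimum of $\sup_{f\in W}\operatorname{dist}_X(f,Y)$ over all subspaces $Y\subset X$ of dimension at most $N$.

The error of approximation by trigonometric polynomials has long been known. If $\mathcal T_{n-1}$ is the $(2n-1)$-dimensional space of those of degree less than $n$, then
\begin{equation}\label{favard}
\sup_{f\in W_\infty}\operatorname{dist}_C(f,\mathcal T_{n-1})=\sup_{f\in W_1}\operatorname{dist}_{L_1}(f,\mathcal T_{n-1})=M_n.
\end{equation}
For $\psi(k)=k^{-r}$, with any $r>0$ and $\beta\in\R$, this is the theorem of Favard, Akhiezer--Krein and Nikol'skii as completed by Stechkin, Sun \cite{Su-61} and Dzyadyk \cite{D-74}. For $\psi(k)=\rho^k$ it is due to Krein, Bushanskii and Shevaldin; see \cite{Sh-92} and \cite[Section~1]{SB-13}.

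The question is whether another subspace can do better. For integer $r=\beta$ it cannot, by work that began with Tikhomirov \cite{T-60}, and Pinkus extended this to cyclic variation diminishing kernels; see \cite{P-85}. Outside that class, lower bounds have come from Kushpel's spline method \cite{K-88}, which Shevaldin \cite{Sh-93} applied to fractional derivatives. As far as we know, no noninteger $r>1$ had been settled for all $n$. For Poisson integrals, the method gives the widths when $\rho\le0.196$ \cite{Sh-92}, and when $n$ exceeds a threshold depending on $\rho$ \cite{SB-13}.

\begin{theorem}\label{widths}
Assume {\rm(a)}, {\rm(b)} or {\rm(c)}. Then, for every $n\ge1$,
$$d_{2n-1}(W_\infty,C)=d_{2n}(W_\infty,C)=d_{2n-1}(W_1,L_1)=d_{2n}(W_1,L_1)=M_n.$$
In particular, for all real $r\ge1$ and $\beta$, these widths of the Weyl--Nagy classes equal
$$\frac{4}{\pi n^r}\max_t\sum_{j=0}^\infty\frac{\sin((2j+1)t-\beta\pi/2)}{(2j+1)^{r+1}},$$
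and $\mathcal T_{n-1}$ is an optimal subspace.
\end{theorem}

\begin{proof}
In view of \eqref{favard}, only the lower bounds for $d_{2n}$ are needed. They follow from Theorem~\ref{osc} by the standard use of Borsuk's theorem (cf.\ \cite{P-85}), as follows. Let $\dim Y\le2n$. We may assume that $Y$ contains the constants, since otherwise its error is infinite. For $y$ in the unit sphere of $\R^{2n+1}$, divide $[0,2\pi)$ into consecutive intervals of lengths $2\pi y_i^2$, and let $h_y=\sgn y_i$ on the $i$th interval. The number of sign changes of $h_y$ per period is even, hence at most $2n$. The maps $y\mapsto h_y\in L_1$ and $y\mapsto\Psi_\beta*h_y\in C$ are odd and continuous.

Let $Y\subset L_1$. By Borsuk's theorem, some $h=h_y$ is orthogonal to $Y$, and in particular has mean zero. Then
\begin{align*}
\sup_{f\in W_1}\operatorname{dist}_{L_1}(f,Y)&\ge\sup_{f\in W_1}\int_0^{2\pi} fh=\sup_{\|\varphi\|_{L_1}\le1,\ \int\varphi=0}\int_0^{2\pi}\varphi\,(\Psi_{-\beta}*h)\\
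&=\tfrac12\bigl(\max(\Psi_{-\beta}*h)-\min(\Psi_{-\beta}*h)\bigr)\ge M_n.
\end{align*}

Let $Y=\R\oplus Y'\subset C$, and let $E$ be its error on $W_\infty$. For $1<p<\infty$, the best $L_p$ approximation to $\Psi_\beta*h_y$ from $Y$ is an odd continuous function of $y$. By Borsuk's theorem there is a $y=y(p)$ for which both its $Y'$-component and the mean of $h_y$ vanish. Then $\Psi_\beta*h_{y(p)}\in W_\infty$, and so, for some constant $a_p$,
$$\|\Psi_\beta*h_{y(p)}-a_p\|_{L_p(m)}\le E.$$
This implies $|a_p|\le E$. Along a sequence $p\to\infty$ we have $y(p)\to y$ and $a_p\to a$. The function $h_y$ has mean zero and $\|\Psi_\beta*h_y-a\|_\infty\le E$. Theorem~\ref{osc} gives $E\ge M_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{osc} in cases (b) and (c)}\label{setup}
We begin with a reduction common to all three cases. The numbers $M_n$ decrease with $n$; in case (b) this follows from the maximum principle. So we may assume that $h$, regarded as a function on $\T$, has exactly $n$ upward jumps $x_j$ and $n$ downward jumps $y_j$. Let
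$$F(z)=\sum_{k\ge1}a_kz^k:=\frac{\pi i}2\sum_{k\ge1}\widehat h(k)z^k=\frac12\sum_{j=1}^n\log\frac{1-\bar y_jz}{1-\bar x_jz}.$$
Then $a_k=O(1/k)$, and $\im F$ is $\pi/4$ times the Poisson integral of $h$. Thus $e^{2F}$ is rational of degree $n$, has positive real part in $\D$, and is purely imaginary on $\T$. It follows that $b:=\tanh F$ is a Blaschke product of degree $n$ with $b(0)=0$. With $\lambda:=-ie^{-i\beta\pi/2}$ we have
$$(\Psi_\beta*h)(t)=\frac4\pi\re\Bigl(\lambda\sum_{k\ge1}\psi(k)a_ke^{ikt}\Bigr).$$
Hence the Clark measures of $b$ satisfy
\begin{equation}\label{pair}
\int\Psi_\beta*h\,d\mu_\zeta=\frac4\pi\re\Bigl(\lambda\sum_{k\ge1}\psi(k)a_k\overline{\widehat\mu_\zeta(k)}\Bigr).
\end{equation}

Assume (b), and let $c$ and $\tau$ be as in Lemma~\ref{key}. Choose $\zeta\in\T$ to maximize $\re(\lambda\artanh(\tau\zeta))$; the maximum is $\pi M_n/4$. At this point the tangential derivative vanishes and the radial derivative is nonnegative, so
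\begin{equation}\label{normal}
\frac{\lambda\zeta}{1-\tau^2\zeta^2}>0.
\end{equation}
Define $H_1$ on $\overline\D$ by
$$\int\frac{|c|^2\,dm}{(1-uc)(1-\zeta\bar c)}=\frac{\tau}{1-\tau\zeta u}+\frac{H_1(u)}{(1-\tau\zeta u)^2}.$$
For $u\in\T$, Lemma~\ref{key}, applied to the Blaschke product $ub$ at the point $u\zeta$, gives $\re H_1(u)\ge0$. Since $H_1$ is analytic, the same holds on $\overline\D$. We now use Parseval's identity, the formula $\artanh c=\frac12\int_{-1}^1c(1-uc)^{-1}du$, and \eqref{chord}:
$$\sum_{k\ge1}\rho^ka_k\overline{\widehat\mu_\zeta(k)}=\int\artanh(c)\,\frac{\zeta\bar c}{1-\zeta\bar c}\,dm=\artanh(\tau\zeta)+\frac{\zeta H_0}{1-\tau^2\zeta^2},$$
where $\re H_0\ge0$. By \eqref{normal},
\begin{equation}\label{poisson}
\re\Bigl(\lambda\sum_{k\ge1}\rho^ka_k\overline{\widehat\mu_\zeta(k)}\Bigr)\ge\max_{z\in\T}\re\bigl(\lambda\artanh(\rho^nz)\bigr).
\end{equation}
So $\max(\Psi_\beta*h)\ge M_n$ by \eqref{pair}. Applying this to $-h$ as well proves case (b).

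In case (c) we have $\lambda^4=1$, and the only solution of \eqref{normal} on $\T$ is $\zeta=\bar\lambda$. Hence \eqref{poisson} holds with the same $\zeta$ for all $\rho$. We integrate it against $(\log(1/\rho))^{r-1}d\rho/(\Gamma(r)\rho)$, a measure whose $k$th moment is $k^{-r}$. This gives $\max(\Psi_\beta*h)\ge M_n$, and we finish as before. \qed

\subsection{Two lemmas}
For other phases the solution of \eqref{normal} moves with $\rho$, and \eqref{poisson} can no longer be integrated. We shall instead express the deficit as the integral of a subharmonic function against an explicit weight. The weight changes sign, and the two lemmas below show that its positive part dominates. Let
$$\chi_r(z):=\sum_{j\ge1\text{ odd}}j^{-r}z^j.$$

\begin{lemma}\label{sector}
Let $r\ge1$ and $\lambda\in\T$. The function $\re(\lambda\chi_{r+1})$ attains its maximum over $\T$ at a point $\zeta$ with $|\arg(\lambda\zeta)|\le\pi/6$.
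\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{argchi}
|\arg(\chi_r(z)/z)|\le\pi/6,\qquad z\in\D.
\end{equation}
For $r>1$ we have $\chi_r(z)=\Gamma(r-1)^{-1}\int_0^1\chi_1(uz)(\log(1/u))^{r-2}\,du/u$, so it suffices to treat $r=1$. The function $\chi_1(z)/z=\int_0^1(1-u^2z^2)^{-1}du$ has positive real part, and its argument is therefore a bounded harmonic function. By symmetry we need only examine the boundary points $e^{i\theta}$, $0<\theta\le\pi/2$. There the integral shows that the argument is nonnegative. Since $\chi_1(e^{i\theta})=\frac12\log\cot\frac\theta2+\frac{\pi i}4$, the bound is clear for $\theta\ge\pi/3$, and for $\theta<\pi/3$ it amounts to
$$\log\cot\frac\theta2\ge\frac\pi2\cot\Bigl(\theta+\frac\pi6\Bigr).$$
The right side is convex, so it lies below its chords. The chord over $[0,\pi/6]$ is $\sqrt3\pi/2-2\sqrt3\,\theta$, and on that interval
$$\log\cot\frac\theta2\ge\log\frac{\sqrt3}{\theta}=\log6-\log(2\sqrt3\,\theta)\ge1+\log6-2\sqrt3\,\theta,$$
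where $1+\log6>2.79>\sqrt3\pi/2$. The chord over $[\pi/6,\pi/3]$ is $\sqrt3(\pi/3-\theta)$, and there $\log\cot(\theta/2)\ge\pi/2-\theta\ge\sqrt3(\pi/3-\theta)$. This proves \eqref{argchi}.

If $z$ maximizes $\re(\lambda\chi_{r+1})$ on a circle $|z|=\varrho<1$, then $\lambda z\chi_{r+1}'(z)=\lambda\chi_r(z)$ is positive. By \eqref{argchi}, $|\arg(\lambda z)|\le\pi/6$. Take for $\zeta$ a limit point of such $z$ as $\varrho\to1$.
\end{proof}

In the next lemma $\langle\,\cdot\,\rangle$ denotes the mean with respect to $\theta\in[0,2\pi]$.

\begin{lemma}\label{sub}
Let $V(\eta,\theta)$ be continuous for $\eta\ge0$, subharmonic for $\eta>0$ and $2\pi$-periodic in $\theta$, and suppose that $0\le V\le C\eta$ for some constant $C$. Let $r\ge1$, $|\delta|\le\pi/6$, $\omega\in\T$, and
$$L(\eta,\theta):=\re\frac{e^{i\delta}(1+\omega\bar\xi)}{(1-\xi)(1-\omega\bar\xi)^2},\qquad\xi:=e^{-\eta+i\theta}.$$
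Then
$$\int_0^\infty\eta^re^{-\eta}\langle VL\rangle\,d\eta\ge0.$$
\end{lemma}

\begin{proof}
Put $x:=e^{-\eta}$, $Q:=(1+\omega\bar\xi)/(1-\omega\bar\xi)^2$ and $\phi:=\delta+\arg Q$. The integral converges absolutely, since $\langle|L|\rangle=O(1+\eta^{-2})$.

We first estimate the negative part $L_-$ of $L$. The point $1/(1-\xi)$ lies at distance $x/(1-x^2)$ from $1/(1-x^2)$, so
$$-L\le\frac{|Q|(x-\cos\phi)}{1-x^2},\qquad|\phi|\le\frac\pi6+3\arcsin x.$$
If $x\le1/4$, then $\arcsin x<\pi/12$, so $|\phi|\le\pi/2-\arcsin x$ and $L\ge0$. If $x\le1/2$, then $|\phi|\le\pi/2+\arcsin x$, so $\cos\phi\ge-x$. Thus
\begin{equation}\label{cases}
x-\cos\phi\le(1-\cos\phi)\cdot\begin{cases}(1+x)/2,&x<1,\\ 2x/(1+x),&x\le1/2.\end{cases}
\end{equation}
We have $\langle Q\rangle=1$. The Cauchy--Schwarz inequality, applied to the factors $1/(1-\omega\bar\xi)$ and $(1+\omega\bar\xi)/(1-\omega\bar\xi)$ of $Q$, therefore gives
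$$\langle|Q|(1-\cos\phi)\rangle=\langle|Q|\rangle-\cos\delta\le S:=\frac{\sqrt{1+3x^2}}{1-x^2}-\frac{\sqrt3}2.$$
Let $E(\eta):=\eta^2x\langle L_-\rangle$. From $\sqrt{1+3x^2}\le(5+3x^2)/4$ we get
$$S\le\coth\eta+\frac14-\frac{\sqrt3}2\le\frac1\eta-\frac35+\frac\eta3.$$
The first line of \eqref{cases} gives $E\le\eta^2S/(2(e^\eta-1))$. Since $\eta/(e^\eta-1)\le e^{-\eta/2}$,
\begin{equation}\label{E1}
\int_0^{\log2}E\,d\eta\le\frac12\int_0^{\log2}e^{-\eta/2}\Bigl(1-\frac{3\eta}5+\frac{\eta^2}3\Bigr)d\eta=0.2497\ldots<\frac14.
\end{equation}
For $1/4\le x\le1/2$ we have $(1+x)(1-x^2)\ge9/8$ and $\eta x\le1/e$. Also $\sqrt{1+3x^2}\le1+3x^2/2$ gives $S\le0.134+10x^2/3$. By the second line of \eqref{cases},
\begin{equation}\label{E2}
\int_{\log2}^{\log4}E\,d\eta\le\frac{16}{9e^2}\Bigl(0.134\log2+\frac5{16}\Bigr)=0.0975\ldots<\frac1{10}.
\end{equation}

Next we use subharmonicity. Let $v_0:=\langle V(3,\cdot)\rangle/3$. For $0<\eta<3$, the function $V$ is at most the periodic harmonic function with the same values at $\eta=0$ and $\eta=3$. The Fourier coefficients of $V(3,\cdot)$ are bounded in modulus by $3v_0$. Hence
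$$V(\eta,\theta)\le v_0\,\eta\,p(\eta),\qquad p(\eta):=1+\frac6\eta\sum_{k=1}^\infty\frac{\sinh k\eta}{\sinh3k}.$$
The function $p$ is increasing, with $p(\log2)=1.737\ldots$ and $p(\log4)=2.023\ldots$. Since $\eta^r\le3^{r-1}\eta$ on $[0,3]$, the bounds \eqref{E1} and \eqref{E2} yield
\begin{equation}\label{neg}
\int_0^3\eta^re^{-\eta}\langle VL\rangle\,d\eta\ge-3^{r-1}v_0\Bigl(\frac{1.75}4+\frac{2.05}{10}\Bigr)\ge-0.65\cdot3^{r-1}v_0.
\end{equation}

The mean $\langle V\rangle$ is a convex function of $\eta$ that vanishes at $0$, so $\langle V\rangle\ge v_0\eta$ for $\eta\ge3$. In this range $\eta^r\ge3^{r-1}\eta$ and $x<1/20$, whence
$$L\ge\cos\delta-\Bigl(\frac{1+x}{(1-x)^3}-1\Bigr)\ge\frac{\sqrt3}2-\frac92x>0.$$
Consequently
$$\int_3^\infty\eta^re^{-\eta}\langle VL\rangle\,d\eta\ge3^{r-1}v_0\Bigl(\frac{17\sqrt3}{2}e^{-3}-\frac{225}8e^{-6}\Bigr)\ge0.66\cdot3^{r-1}v_0.$$
Adding this to \eqref{neg} proves the lemma.
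\end{proof}

\subsection{Proof of Theorem~\ref{osc} in case (a)}
We keep the notation $F$, $a_k$, $b$, $\lambda$ of Section~\ref{setup}. Let $\zeta$ be the point given by Lemma~\ref{sector}, and put
$$f(w):=\artanh w,\qquad g(w):=\frac{\bar\zeta w}{1-\bar\zeta^2w^2}.$$
Then $F=f\circ b$. By \eqref{clark}, the Taylor coefficients of $g\circ b$ are $c_k:=(\widehat\mu_\zeta(k)-\widehat\mu_{-\zeta}(k))/2$. Formula \eqref{pair}, used at $\zeta$ and at $-\zeta$, gives
$$\frac{\max(\Psi_\beta*h)-\min(\Psi_\beta*h)}2\ge\frac4\pi\re(\lambda\Sigma(b)),\qquad\Sigma(b):=\sum_{k\ge1}k^{-r}a_k\bar c_k.$$
For $b(z)=z^n$ we have $\Sigma(b)=n^{-r}\chi_{r+1}(\zeta)$, and the right side equals $M_n$. It remains to show that
\begin{equation}\label{goal}
\re\bigl(\lambda(\Sigma(b)-\Sigma(z^n))\bigr)\ge0.
\end{equation}

Let $dA$ be area measure. Since $\int_0^1u^{k-1}(\log(1/u))^{r+1}du=\Gamma(r+2)k^{-r-2}$, integration in polar coordinates shows that
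$$\pi\Gamma(r+2)\,\Sigma(b)=\int_\D(f\circ b)'\,\overline{(g\circ b)'}\,\bigl(\log|z|^{-2}\bigr)^{r+1}dA(z).$$
The integral converges absolutely: because $a_k=O(1/k)$ and $|c_k|\le1$, the mean of $|(f\circ b)'(g\circ b)'|$ over $|z|=\varrho$ is $O((1-\varrho)^{-2})$.

We substitute $w=b(z)$, as in the theory of composition operators \cite{Sha-93}. For $0<|w|\le1$, let $z_1,\dots,z_n$ be the solutions of $b(z)=w$, with multiplicity, and put
$$\eta_j:=\log|z_j|^{-2},\qquad\eta:=\log|w|^{-2}.$$
Evaluating the Blaschke product $(b-w)/(1-\bar wb)$ at $0$ gives $\sum\eta_j=\eta$ for $|w|<1$. For $b=z^n$, every $\eta_j$ equals $\eta/n$. Therefore
\begin{equation}\label{area}
\pi\Gamma(r+2)\bigl(\Sigma(b)-\Sigma(z^n)\bigr)=\int_\D f'(w)\overline{g'(w)}\,\eta^r\,v(w)\,dA(w),
\end{equation}
where
$$v(w):=\sum_{j=1}^n\frac{\eta_j^{r+1}}{\eta^r}-\frac{\eta}{n^r},\qquad 0<|w|<1.$$

The function $v$ is continuous, and $0\le v\le\eta$ by the power mean inequality and $\eta_j\le\eta$. It is also subharmonic. Indeed, away from the critical values of $b$ the functions $\eta_j$ and $\eta$ are locally harmonic, and $(x,y)\mapsto x^{r+1}y^{-r}$ is convex on the positive quadrant. The finitely many critical values are removable by continuity.

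Write $w=e^{(-\eta+i\theta)/2}$ with $0\le\theta<4\pi$, so that $dA=\frac14e^{-\eta}\,d\eta\,d\theta$. Then $V(\eta,\theta):=v(w)+v(-w)$, extended by $0$ to $\eta=0$, satisfies the hypotheses of Lemma~\ref{sub}. With $\xi=w^2$, $\omega=\zeta^2$ and $e^{i\delta}=\lambda\zeta$, we have $|\delta|\le\pi/6$ and
$$\re\bigl(\lambda f'(w)\overline{g'(w)}\bigr)=\re\frac{\lambda\zeta(1+\omega\bar\xi)}{(1-\xi)(1-\omega\bar\xi)^2}=L(\eta,\theta).$$
By \eqref{area}, the left side of \eqref{goal} equals
$$\frac1{2\Gamma(r+2)}\int_0^\infty\eta^re^{-\eta}\langle VL\rangle\,d\eta,$$
which is nonnegative by Lemma~\ref{sub}. \qed

\section{Comments on quadrature and on other kernels}

For $r>0$, the kernel $K(e^{it})=\sum k^{-r}\cos kt$ is an integrable Poisson mixture, with $d\nu=(\log(1/\rho))^{r-1}d\rho/(2\Gamma(r)\rho)$. Let $r>1/p$ and $1/p+1/p'=1$. By duality, the largest error on $W^r_{0,p}$ of the rule $\int f\,dm\approx\int f\,d\mu$, where $\mu$ is a probability measure, is $\pi^{-1}\min_a\|U_\mu-a\|_{L_{p'}}$. Hence \eqref{convex} has the following consequence.

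\begin{corollary}
Let $1\le p\le\infty$ and $r>1/p$. Among all quadrature rules with $n$ nodes and nonnegative weights of sum $1$, the rectangle rule has the least worst-case error on $W^r_{0,p}$.
\end{corollary}

For Sobolev classes of integer order the corresponding result, with no restriction on the weights, is due to Motornyi, Ligun and Zhensykbaev; see \cite{Z-81}.

Two examples show the limits of Theorem~\ref{major}. First, the min-max-min theorem of \cite{EHS-15} does not extend with it. Take the three points $1$ and $e^{\pm7\pi i/12}$, whose sum $S$ is positive. Then $\sum|z-z_j|^2=6-2S\re z$ exceeds $6$ somewhere on each of the three arcs, while for an equilateral triangle the sum is identically $6$. By continuity, equal spacing fails to solve the min-max-min problem for $-|z-w|^p$ when $p<2$ is close to $2$, although it solves the polarization problem.

Second, Poisson mixtures cannot be replaced by all completely monotone functions of $x=|z-w|^2\in[0,4]$, the class for which regular polygons minimize energy \cite{CK-07}. Place five unit masses at the angles $0^\circ$, $0^\circ$, $114^\circ$, $180^\circ$, $246^\circ$. The sum of these points is $S=1-2\cos66^\circ>0$. Let $x_\theta$ be the squared chord of an angle of $\theta$ degrees, and take the kernel $e^{-ax}+\varepsilon(4-x)$ with $\varepsilon=e^{-ax_{35}}$. Every $z$ with $|\arg z|\ge80^\circ$ is within $34^\circ$ of a mass, so the potential is everywhere at least
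$$\min\{e^{-ax_{34}},\ \varepsilon(10+2S\cos80^\circ)\}.$$
For the regular pentagon the minimum is at most $10\varepsilon+5e^{-ax_{36}}$, which is smaller when $a$ is large.

Two cases remain outside our results. We have not determined the widths for $0<r<1$ and noninteger $\beta$, and we have not proved the conjecture of \cite{BR-17} for $p>2$.

\begin{thebibliography}{99}

\bibitem{ABE-13} G. Ambrus, K. Ball, and T. Erd\'elyi, {\em Chebyshev constants for the unit circle}, Bull. London Math. Soc. {\bf 45} (2013), 236--248.

\bibitem{AN-19} G. Ambrus and S. Nietert, {\em Polarization, sign sequences and isotropic vector systems}, Pacific J. Math. {\bf 303} (2019), 385--399; arXiv:1904.10360.

\bibitem{BR-17} N. Bosuwan and P. Ruengrot, {\em Constant Riesz potentials on a circle in a plane with an application to polarization optimality problems}, ScienceAsia {\bf 43} (2017), 267--274.

\bibitem{CMR-06} J. A. Cima, A. L. Matheson, and W. T. Ross, {\em The Cauchy Transform}, Amer. Math. Soc., Providence, RI (2006).

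\bibitem{CK-07} H. Cohn and A. Kumar, {\em Universally optimal distribution of points on spheres}, J. Amer. Math. Soc. {\bf 20} (2007), 99--148.

\bibitem{D-74} V. K. Dzyadyk, {\em On best approximation in classes of periodic functions defined by integrals of a linear combination of absolutely monotonic kernels}, Mat. Zametki {\bf 16} (1974), 691--701.

\bibitem{EHS-15} T. Erd\'elyi, D. P. Hardin, and E. B. Saff, {\em Inverse Bernstein inequalities and min-max-min problems on the unit circle}, Mathematika {\bf 61} (2015), 581--590; arXiv:1307.4056.

\bibitem{FNR-18} B. Farkas, B. Nagy, and Sz. Gy. R\'ev\'esz, {\em A minimax problem for sums of translates on the torus}, Trans. London Math. Soc. {\bf 5} (2018), 1--46.

\bibitem{HKS-13} D. P. Hardin, A. P. Kendall, and E. B. Saff, {\em Polarization optimality of equally spaced points on the circle for discrete potentials}, Discrete Comput. Geom. {\bf 50} (2013), 236--243.

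\bibitem{K-88} A. K. Kushpel', {\em Sharp estimates for the widths of convolution classes}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 52} (1988), 1305--1322.

\bibitem{MO-26} \'A. D. Mart\'inez and O. Ortega-Moreno, {\em Polarization problems and Coxeter systems}, arXiv:2605.28744.

\bibitem{P-85} A. Pinkus, {\em $n$-Widths in Approximation Theory}, Springer-Verlag, Berlin (1985).

\bibitem{SB-13} A. S. Serdyuk and V. V. Bodenchuk, {\em Exact values of Kolmogorov widths of classes of Poisson integrals}, J. Approx. Theory {\bf 173} (2013), 85--109; arXiv:1212.3364.

\bibitem{Sha-93} J. H. Shapiro, {\em Composition Operators and Classical Function Theory}, Springer-Verlag, New York (1993).

\bibitem{Sh-92} V. T. Shevaldin, {\em Widths of classes of convolutions with Poisson kernel}, Mat. Zametki {\bf 51}(6) (1992), 126--136.

\bibitem{Sh-93} V. T. Shevaldin, {\em Lower bounds for the widths of classes of periodic functions with a bounded fractional derivative}, Mat. Zametki {\bf 53}(2) (1993), 145--151.

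\bibitem{S-75} K. B. Stolarsky, {\em The sum of the distances to certain pointsets on the unit circle}, Pacific J. Math. {\bf 59} (1975), 241--251.

\bibitem{Su-61} Sun Yongsheng, {\em On the best approximation of periodic differentiable functions by trigonometric polynomials. II}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 25} (1961), 143--152.

\bibitem{T-60} V. M. Tikhomirov, {\em Diameters of sets in function spaces and the theory of best approximations}, Russian Math. Surveys {\bf 15}(3) (1960), 75--111.

\bibitem{Z-81} A. A. Zhensykbaev, {\em Monosplines of minimal norm and the best quadrature formulae}, Russian Math. Surveys {\bf 36}(4) (1981), 121--180.

\end{thebibliography}
\end{document}
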